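\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[bottom=3cm, top=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Isoparametric hypersurfaces in nilpotent groups]{Isoparametric hypersurfaces in nilpotent Lie groups}
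\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40, 53C30, 22E25, 58J05}

\begin{document}

\begin{abstract}
We classify the complete isoparametric hypersurfaces of all simply connected nilpotent Lie groups, of any dimension and step and with any left-invariant metric. They are the preimages of hyperplanes, round spheres and spherical cylinders under the abelianization map. This follows from a rigidity theorem for Riemannian manifolds with a cocompact nilpotent group of isometries.

For Heisenberg groups of every dimension we obtain the same classification without assuming completeness. These results extend the theorem of Segre \cite{Seg38} for Euclidean spaces and that of Dom\'inguez-V\'azquez and Manzano \cite{DM21} for the three-dimensional Heisenberg group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}

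When a hypersurface $\Sigma\subset\R^n$ is moved a distance $t$ along its normals, its area element at a point $p$ is multiplied by
\begin{equation}\label{eq:euclid}
J(t,p)=\prod_{i=1}^{n-1}\bigl(1+t\kappa_i(p)\bigr),
\end{equation}
where the $\kappa_i$ are the principal curvatures. The hypersurface is called \emph{isoparametric} if this factor does not depend on $p$. Equivalently, $\Sigma$ and all nearby parallel hypersurfaces have constant mean curvature.

Levi-Civita \cite{LC37}, for $n=3$, and Segre \cite{Seg38}, for all $n$, proved that a connected isoparametric hypersurface of $\R^n$ is congruent to an open part of
\begin{equation}\label{eq:segre}
\R^{n-1}\qquad\text{or}\qquad S^{k-1}(r)\times\R^{n-k},\quad 2\le k\le n .
\end{equation}
Cartan \cite{Car38} then solved the problem in real hyperbolic spaces and began its study in spheres. An account of this theory can be found in \cite{CR15}.

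The definition makes sense in every Riemannian manifold, see \cite{Wan87,GT14}. Outside space forms, however, there is no analogue of \eqref{eq:euclid} and the principal curvatures of an isoparametric hypersurface need not be constant. Already complex hyperbolic spaces, where a classification is known \cite{DDS17}, and Damek--Ricci spaces \cite{DD13} contain many inhomogeneous examples.

\medskip

Here we address the classification problem in nilpotent Lie groups. The closest earlier result is due to Dom\'inguez-V\'azquez and Manzano \cite{DM21}. As part of their classification in the spaces $\E(\kappa,\tau)$, they proved that the isoparametric surfaces of the three-dimensional Heisenberg group are open parts of vertical planes and of vertical circular cylinders. Their proof rests on an explicit computation of Jacobi fields. Nothing of this kind is available in a general nilpotent group, where even the geodesics are not known. We are not aware of a previous classification in a non-abelian nilpotent group of dimension greater than three.

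\subsection{Hypersurfaces in nilpotent groups}
Let $G$ be a connected and simply connected nilpotent Lie group of dimension $n\geq 2$, with a left-invariant Riemannian metric. Its abelianization is a vector space, and it has a unique Euclidean structure for which the projection
\[
\pi:G\to \E:=G/[G,G]
\]
is a Riemannian submersion. We call \emph{vertical hyperplanes} and \emph{vertical cylinders} the preimages of the hypersurfaces \eqref{eq:segre} of $\E$, namely the sets
\begin{equation}\label{eq:models}
\{g\in G:\la\pi(g),v\ra=c\}
\qquad\text{and}\qquad
\{g\in G:|\pr_V\pi(g)-y|=r\}.
\end{equation}
In the first set $v\in\E$ is a unit vector and $c\in\R$. In the second, $V\subset\E$ is a linear subspace of dimension $k\ge2$, $\pr_V$ is the orthogonal projection, $y\in V$ and $r>0$.

Hypersurfaces are always smooth, connected and immersed. We say that a hypersurface is complete if its induced metric is complete. Our main theorem is the following.

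\begin{theorem}\label{thm:main}
Let $G$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric. A complete hypersurface of $G$ is isoparametric if and only if its image is a vertical hyperplane or a vertical cylinder.
\end{theorem}

\begin{remark}
In particular, if $G$ is not abelian it contains no compact isoparametric hypersurface. Moreover, whatever the step of $G$, the area factor of a complete isoparametric hypersurface is one of the Euclidean polynomials $1$ and $(1\pm t/r)^{k-1}$.
\end{remark}

\begin{remark}
Unlike the hypersurfaces \eqref{eq:segre}, vertical cylinders need not be homogeneous. Corollary~\ref{cor:homogeneous} determines which of them are, and so classifies the homogeneous hypersurfaces of $G$.
\end{remark}

The proof makes little use of the local geometry of $G$, and it applies to a much larger class of spaces. We say that a complete connected Riemannian manifold $M$ is \emph{nilperiodic} if it carries a proper, isometric and cocompact action of a group $\Gamma$ which is either a simply connected nilpotent Lie group or a lattice in such a group. Besides $G$ itself, examples are all normal coverings of closed Riemannian manifolds whose deck group has polynomial growth, by the theorems of Gromov \cite{Gro81} and Malcev.

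We describe a global family of parallel hypersurfaces of constant mean curvature by an \emph{isoparametric distance function} $\rho:M\to I$, see Definition~\ref{def:rho}. Here $I$ is a closed interval, and the preimages of its endpoints are the focal submanifolds of the family.

\begin{theorem}\label{thm:periodic}
Let $M$ be a nilperiodic manifold with group $\Gamma$, and let $\rho:M\to I$ be an isoparametric distance function.
\begin{itemize}
\item[(i)] If $I=\R$, then $\rho\circ\gamma-\rho$ is constant for every $\gamma\in\Gamma$.
\item[(ii)] If $I=[0,\infty)$, then $\rho=|\Pi|$, where $\Pi:M\to\R^k$ is a Riemannian submersion with minimal fibres, $k\ge 2$, and $\Pi\circ\gamma-\Pi$ is constant for every $\gamma\in\Gamma$.
\item[(iii)] If $M$ is contractible, then $I$ is not compact.
\end{itemize}
\end{theorem}

\begin{remark}
In case (i) the level sets need not be minimal. For instance, take $\rho=t$ on $\R\times\R^{n-1}$ with the metric $dt^2+w(t)^2dx^2$, where $w$ is any positive periodic function. Thus it is the presence of a focal submanifold that forces the Euclidean behaviour in (ii). The product $S^2\times\R$ shows that (iii) needs a topological assumption.
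\end{remark}

The idea of the proof is to integrate twice the area factor of the parallel hypersurfaces. This gives a function $\Phi$ of $\rho$ such that
\begin{equation}\label{eq:poisson}
\Delta\Phi=1,\qquad \Phi\ge0\qquad\text{on }M .
\end{equation}
We then show that every solution of \eqref{eq:poisson} is invariant under $[\Gamma,\Gamma]$ and quadratic along the orbits of $\Gamma$. This step is a variant of the Liouville theorems of Avellaneda and Lin \cite{AL89}, Moser and Struwe \cite{MS92} and Alexopoulos \cite{Ale02}, and it uses the method of iterated differences of \cite{MS92}.

We do not remove the completeness assumption from Theorem~\ref{thm:main} in general. We can do so when $\dim[G,G]=1$, that is, for Heisenberg groups and their products with abelian groups, with arbitrary left-invariant metrics.

\begin{theorem}\label{thm:local}
Let $G$ be as in Theorem~\ref{thm:main}, and suppose that $\dim[G,G]=1$. Then every isoparametric hypersurface of $G$, complete or not, is an open part of a vertical hyperplane or of a vertical cylinder.
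\end{theorem}

\subsection{Structure of the paper}
Section~\ref{s:prelim} collects the facts on nilpotent groups and on the Harnack inequality that we need. Section~\ref{s:parallel} deals with the Jacobian of the normal exponential map and constructs the solution of \eqref{eq:poisson}. The Liouville theorem is proved in Section~\ref{s:liouville}. Theorems~\ref{thm:periodic} and~\ref{thm:main} are proved in Section~\ref{s:proof}, and Theorem~\ref{thm:local} in Section~\ref{s:local}. Section~\ref{s:applications} gives applications. In the appendix we show that a complete isoparametric hypersurface belongs to a global family.

\section{Preliminaries}
\label{s:prelim}

Throughout, $\Delta=\operatorname{div}\nabla$, and $c,C$ denote positive constants that may change from line to line.

\subsection{The abelianization map}
A nilpotent group is unimodular. Hence $\Delta=\sum_i X_i^2$ on $G$ for every left-invariant orthonormal frame $X_1,\dots,X_n$. Choosing the frame adapted to the Lie algebra of $[G,G]$, we get for every smooth function $u$ on an open subset of $\E$
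\begin{equation}\label{eq:pullback}
|\nabla(u\circ\pi)|=|\nabla u|\circ\pi,\qquad \Delta(u\circ\pi)=(\Delta u)\circ\pi .
\end{equation}
Let $u$ be $\la\cdot,v\ra$ or $|\pr_V(\cdot)-y|$. Then $\rho=u\circ\pi$ has unit gradient, and $\Delta\rho$ equals $0$ or $(k-1)/\rho$, respectively. The level sets of $\rho$ are therefore parallel and have constant mean curvature. This proves the ``if'' part of Theorem~\ref{thm:main}.

\subsection{Large scale geometry}
Let $M$ be nilperiodic. Let $N$ be the simply connected nilpotent Lie group which is equal to $\Gamma$ or contains it as a lattice, and let $s\ge 1$ be its step. We fix $o\in M$ and write $\|x\|=1+d(o,x)$. If $d_N$ is a left-invariant Riemannian distance on $N$, the \v{S}varc--Milnor lemma gives
\begin{equation}\label{eq:qi}
\|g\,o\|\asymp 1+d_N(e,g),\qquad g\in\Gamma .
\end{equation}

Let $\mathfrak n=\mathfrak n^1\supset\mathfrak n^2\supset\cdots$ be the lower central series of the Lie algebra of $N$. Choose complements $\mathfrak n^j=W_j\oplus\mathfrak n^{j+1}$, and denote by $X_{(j)}$ the component of $X\in\mathfrak n$ in $W_j$. By a theorem of Guivarc'h \cite{Gui73},
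\begin{equation}\label{eq:box}
1+d_N(e,\exp X)\asymp 1+\max_{1\le j\le s}|X_{(j)}|^{1/j}.
\end{equation}

\begin{lemma}\label{lem:displacement}
For every $\gamma\in\Gamma$ there is $C_\gamma$ such that $d(x,\gamma x)\le C_\gamma\|x\|^{1-1/s}$ for all $x\in M$.
\end{lemma}

\begin{proof}
By cocompactness it is enough to consider $x=g\,o$ with $g\in\Gamma$. Then $d(x,\gamma x)=d(o,g^{-1}\gamma g\,o)$. Write $g=\exp X$ and $\gamma=\exp X'$, so that $g^{-1}\gamma g=\exp(e^{-\operatorname{ad}X}X')$. By \eqref{eq:qi} and \eqref{eq:box} we have $|X_{(i)}|\le C\|x\|^i$.

A bracket $[X_{(i_1)},[\dots,[X_{(i_l)},X']]]$ belongs to $\mathfrak n^{i_1+\dots+i_l+1}$. It can therefore have a nonzero component in $W_j$ only if $i_1+\dots+i_l\le j-1$. So the component of $e^{-\operatorname{ad}X}X'$ in $W_j$ is $O(\|x\|^{j-1})$. Applying \eqref{eq:box} and \eqref{eq:qi} again gives the claim.
\end{proof}

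\subsection{The Harnack inequality}
The group $N$ satisfies the volume doubling property and the scale-invariant Poincar\'e inequality, see \cite[Ch.~5]{SC02}. The conjunction of these two properties is preserved by quasi-isometries between manifolds of bounded geometry \cite{CSC95}, so it holds on $M$. By the theorem of Grigor'yan and Saloff-Coste \cite{Gri91,SC92}, it is equivalent to the parabolic Harnack inequality, which in turn gives a H\"older estimate. We use these results in the following form.

\begin{theorem}\label{thm:harnack}
On a nilperiodic manifold there are $C,\alpha>0$ such that, for all $x\in M$ and $R>0$:
\begin{enumerate}
\item every nonnegative solution of $\partial_tw=\Delta w$ on $(0,4R^2)\times B(x,2R)$ satisfies
\[
\sup_{(R^2,2R^2)\times B(x,R)}w\ \le\ C\inf_{(3R^2,4R^2)\times B(x,R)}w;
\]
\item every harmonic function $u$ on $B(x,2R)$ satisfies
\[
|u(x)-u(y)|\le C\Bigl(\frac{d(x,y)}{R}\Bigr)^{\alpha}\sup_{B(x,2R)}|u|,\qquad y\in B(x,R).
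\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:invariant}
A continuous $\Gamma$-invariant function on $M$ attains its maximum and its minimum. Hence a $\Gamma$-invariant function with constant Laplacian is constant.
\end{remark}

\section{Parallel hypersurfaces and distance functions}
\label{s:parallel}

\subsection{The Jacobian of the normal exponential map}
Let $\Sigma$ be a hypersurface in a complete real analytic Riemannian manifold $M$ of dimension $n$. After passing to a double cover, we may assume that $\Sigma$ has a unit normal field $\nu$. We set
\[
F(t,p)=F_t(p)=\gamma_p(t)=\exp(t\nu_p),\qquad (t,p)\in\R\times\Sigma .
\]
The differential $Y(t)=d_pF_t$ takes values in $\dot\gamma_p(t)^\perp$. In a parallel orthonormal frame it solves
\begin{equation}\label{eq:jacobi}
Y''+\mathcal R\,Y=0,\qquad Y(0)=\mathrm{Id},\qquad Y'(0)=A_p ,
\end{equation}
where $\mathcal R$ is the Jacobi operator along $\gamma_p$ and $A=\nabla\nu$ is the shape operator.

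Put $J(t,p)=\det Y(t)$. The mean curvature of $F_t$ is $\partial_t\log J$, and $J$ is analytic in $t$ with $J(0,p)=1$. So, if locally the hypersurfaces $F_t$ have constant mean curvature for small $t\ge0$, then
\[
J(t,p)=J(t)\qquad\text{for all }(t,p)\in\R\times\Sigma .
\]
The converse is clear. We take this as the definition of an isoparametric hypersurface.

The matrix $Y^{\top}Y'$ is symmetric. We recall two standard consequences.

\begin{lemma}\label{lem:focal}
The order of vanishing of $J(\cdot,p)$ at $a$ equals $\dim\ker Y(a)$. Moreover, if $\gamma_p(t_1)$ and $\gamma_p(t_2)$ are conjugate along $\gamma_p$, then $J(\cdot,p)$ has a zero in $[t_1,t_2]$.
\end{lemma}

\begin{proof}
The map $Y'(a)$ is injective on $\ker Y(a)$, and by symmetry it sends this kernel onto the orthogonal complement of the image of $Y(a)$. This gives the first claim.

For the second, suppose that $Y$ is invertible on $[t_1,t_2]$, and write a normal Jacobi field as $Y\xi$. The Jacobi equation says that $Y^\top Y\xi'$ is a constant vector $\xi_0$. Hence $\xi(t_2)-\xi(t_1)=\int_{t_1}^{t_2}(Y^\top Y)^{-1}dt\;\xi_0$, where the matrix is positive definite. If the field vanishes at both endpoints, then $\xi_0=0$ and $\xi\equiv0$.
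\end{proof}

\begin{remark}\label{rem:focal}
Let $\Sigma$ be isoparametric, and let $a$ be a zero of $J$ of order $m\ge1$. By Lemma~\ref{lem:focal}, $F_a$ has constant rank. It therefore maps a small neighborhood $U$ of any point submersively onto an embedded submanifold $P$ of codimension $m+1$. The map
\[
L(q)=\dot\gamma_q(a)
\]
has differential $(Y(a),Y'(a))$, so it is an immersion of $U$ into the unit normal bundle of $P$. Both manifolds have dimension $n-1$, so $L$ is a local diffeomorphism.
\end{remark}

\subsection{Isoparametric distance functions}

\begin{definition}\label{def:rho}
Let $M$ be a complete connected Riemannian manifold, and let $I\subset\R$ be a closed interval with nonempty interior $\mathring I$. A continuous surjection $\rho:M\to I$ is an \emph{isoparametric distance function} if:
\begin{enumerate}
\item on $\rho^{-1}(\mathring I)$ it is smooth, with $|\nabla\rho|=1$ and $\Delta\rho=h(\rho)$ for a smooth function $h$;
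\item for each endpoint $a$ of $I$, the set $P_a=\rho^{-1}(a)$ is an embedded submanifold of codimension at least two, and $|\rho-a|=d(\cdot,P_a)$ near $P_a$.
\end{enumerate}
\end{definition}

The integral curves of $\nabla\rho$ are unit speed geodesics. Since $M$ is complete, they identify $\rho^{-1}(\mathring I)$ with the product of $\mathring I$ and a level set. Replacing $\rho$ by $\pm\rho+\mathrm{const}$, we may always assume that $I$ is $\R$, $[0,\infty)$ or a compact interval.

\begin{proposition}\label{prop:global}
Let $M$ be a complete, simply connected, real analytic Riemannian manifold with bounded sectional curvature. The image of a complete isoparametric hypersurface of $M$ is a level set $\rho^{-1}(t_0)$, with $t_0\in\mathring I$, of an isoparametric distance function $\rho:M\to I$.
\end{proposition}

Statements of this type are familiar in the theory of isoparametric submanifolds, compare \cite{HLO06}. We prove this one in Appendix~\ref{a:global}.

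\subsection{A solution of the Poisson equation}
Given an isoparametric distance function, we denote by $J$ a positive function on $\mathring I$ with $J'/J=h$. Up to normalization, it is the area factor of the level sets. For a function $f$ of one variable,
\begin{equation}\label{eq:radial}
\Delta\bigl(f(\rho)\bigr)=\frac{(Jf')'}{J}(\rho).
\end{equation}

\begin{lemma}\label{lem:Phi}
Suppose that $I=\R$ and $\tau\in\R$, or that $I=[0,\infty)$ and $\tau=0$. Set
\begin{equation}\label{eq:f}
f_\tau(t)=\int_\tau^t\frac1{J(t')}\int_\tau^{t'}J(t'')\,dt''\,dt' .
\end{equation}
Then $\Phi_\tau=f_\tau(\rho)$ is a smooth solution of \eqref{eq:poisson} on $M$.
\end{lemma}

\begin{proof}
We have $f_\tau\ge0$, and $\Delta\Phi_\tau=1$ on $\rho^{-1}(\mathring I)$ by \eqref{eq:radial}. This settles the case $I=\R$.

Let $I=[0,\infty)$, and let $m+1$ be the codimension of $P_0$. Then $h(t)=m/t+O(1)$ as $t\to0$. Hence $J(t)\asymp t^m$, the integrals in \eqref{eq:f} converge, and $f_0'(t)=O(t)$. So $\Phi_0$ is of class $C^1$, and $|\nabla\Phi_0|=O(d(\cdot,P_0))$. Integrating by parts outside a shrinking tube around $P_0$, we see that $\Delta\Phi_0=1$ weakly on $M$. Smoothness follows from elliptic regularity.
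\end{proof}

\section{A Liouville theorem for the Poisson equation}
\label{s:liouville}

In this section $M$ is nilperiodic. For $\gamma\in\Gamma$ and a function $u$ on $M$, we write $D_\gamma u=u\circ\gamma-u$. These operators commute with $\Delta$ and satisfy
\begin{equation}\label{eq:cocycle}
D_{\gamma\eta}=D_\gamma+D_\eta+D_\eta D_\gamma .
\end{equation}

\begin{proposition}\label{prop:liouville}
Let $\Phi$ be a solution of \eqref{eq:poisson}. Then there exist an integer $k\ge1$, a homomorphism $\lambda:\Gamma\to\R^k$ whose image spans $\R^k$, a harmonic map $\Psi:M\to\R^k$ and a smooth $\Gamma$-invariant function $\psi$ such that
\begin{equation}\label{eq:structure}
\Phi=\tfrac12|\Psi|^2+\psi,\qquad \Psi\circ\gamma=\Psi+\lambda(\gamma)\quad\text{for all }\gamma\in\Gamma .
\end{equation}
\end{proposition}

We first study the second differences of $\Phi$.

\begin{lemma}\label{lem:B}
Let $\Phi$ be a solution of \eqref{eq:poisson}. For all $\gamma,\eta\in\Gamma$ the function $D_\eta D_\gamma\Phi$ is a constant $B(\gamma,\eta)$. The form $B$ is additive in each variable and symmetric, and $B(\gamma,\gamma)\ge0$.
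\end{lemma}

\begin{proof}
\textit{Step 1.} The function $\Phi+t$ is a nonnegative solution of the heat equation on $(0,\infty)\times M$. Theorem~\ref{thm:harnack}(1) gives $\sup_{B(o,R)}\Phi\le C(\Phi(o)+4R^2)$. Therefore
\begin{equation}\label{eq:quadratic}
0\le\Phi(x)\le C\|x\|^2 .
\end{equation}

\textit{Step 2.} Let $u$ be harmonic, with $u=O(\|x\|^\delta)$ for some $\delta\ge0$. For large $\|x\|$ we may apply Theorem~\ref{thm:harnack}(2) with $R=\|x\|$ and $y=\gamma x$. By Lemma~\ref{lem:displacement} we obtain
\[
D_\gamma u=O\bigl(\|x\|^{\delta-\alpha/s}\bigr).
\]
The functions $D_\gamma\Phi$ are harmonic and grow at most quadratically. So all differences of $\Phi$ of a sufficiently high fixed order are harmonic functions that tend to zero at infinity. The manifold $M$ is not compact, because $\Delta\Phi=1$. Hence these differences vanish by the maximum principle.

\textit{Step 3.} Suppose that all differences of $\Phi$ of order $l+1$ vanish, where $l\geq 2$. Then
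\[
T(\gamma_1,\dots,\gamma_l)=D_{\gamma_1}\cdots D_{\gamma_l}\Phi
\]
is harmonic and $\Gamma$-invariant, hence constant by Remark~\ref{rem:invariant}. By \eqref{eq:cocycle} it is additive in each variable. For positive integers $j$ we thus have
\[
j^l\,T(\gamma_1,\dots,\gamma_l)=T(\gamma_1^j,\dots,\gamma_l^j).
\]
The right hand side, evaluated at $o$, is a signed sum of $2^l$ values of $\Phi$ at points at distance $O(j)$ from $o$. By \eqref{eq:quadratic} it is $O(j^2)$. Hence $T=0$ if $l\ge3$. By descending induction all third differences vanish. The case $l=2$ then shows that $B$ is constant and additive in each variable.

\textit{Step 4.} Define the harmonic functions
\begin{equation}\label{eq:ell}
\ell_\gamma=D_\gamma\Phi-\tfrac12B(\gamma,\gamma),\qquad\text{so that}\qquad D_\eta\ell_\gamma=B(\gamma,\eta).
\end{equation}
By induction on $|j|$,
\[
0\le\Phi\circ\gamma^j=\Phi+j\,\ell_\gamma+\tfrac12j^2B(\gamma,\gamma),\qquad j\in\Z .
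\]
It follows that $B(\gamma,\gamma)\ge0$. It also follows that, if $B(\gamma,\gamma)=0$, then $\ell_\gamma=0$ and $\Phi\circ\gamma=\Phi$. By additivity this applies to every $\gamma\in[\Gamma,\Gamma]$. Therefore $\Phi\circ(\gamma\eta)=\Phi\circ(\eta\gamma)$ for all $\gamma,\eta$, and \eqref{eq:cocycle} shows that $B$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
By \eqref{eq:cocycle} and Lemma~\ref{lem:B}, the functions \eqref{eq:ell} satisfy $\ell_{\gamma\eta}=\ell_\gamma+\ell_\eta$. So they form an additive group $\Lambda$. Let $\mathcal V$ be its real span.

The space $\mathcal V$ has finite dimension. Indeed, if $\Gamma$ is a lattice then it is finitely generated. If $\Gamma=N$, then $\gamma\mapsto\ell_\gamma(x)$ is continuous for each $x$, so $\gamma\mapsto\ell_\gamma$ induces a linear map on $N/[N,N]$. Moreover $\mathcal V\ne0$, since otherwise $B=0$ and $\Phi$ would be $\Gamma$-invariant, against Remark~\ref{rem:invariant}. As $\Lambda$ contains a basis of $\mathcal V$, every point of $\mathcal V$ lies within a uniformly bounded distance of $\Lambda$, in any norm.

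For $u=\sum a_i\ell_{\gamma_i}$ and $w=\sum b_j\ell_{\eta_j}$ we set
\[
\la u,w\ra=\sum_{i,j}a_ib_jB(\gamma_i,\eta_j)=\sum_jb_jD_{\eta_j}u .
\]
The last expression does not depend on the representation of $u$, and by symmetry the same holds for $w$. We obtain a symmetric bilinear form on $\mathcal V$. It is positive semidefinite, because the rational multiples of elements of $\Lambda$ are dense.

We claim that it is positive definite. The function $q(u)=u(o)+\frac12\la u,u\ra$ is bounded below on $\Lambda$, since $q(\ell_\gamma)=\Phi(\gamma o)-\Phi(o)$. Let $u$ belong to the kernel of the form. Then $D_\eta u=0$ for all $\eta$, so $u$ is a constant function by Remark~\ref{rem:invariant}. For every $t\in\R$ choose $w_t$ in a fixed bounded subset of $\mathcal V$ with $tu+w_t\in\Lambda$. Then
\[
q(tu+w_t)=t\,u(o)+q(w_t)
\]
is bounded below as $t\to\pm\infty$. Hence $u=0$, which proves the claim.

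Finally, identify $\mathcal V$ with $\R^k$ and define $\Psi$ by $\la\Psi(x),u\ra=u(x)$ for all $u\in\mathcal V$. Then $\Psi$ is harmonic and $\Psi\circ\gamma=\Psi+\lambda(\gamma)$, where $\lambda(\gamma)=\ell_\gamma\in\mathcal V$. Consequently
\[
D_\gamma\bigl(\tfrac12|\Psi|^2\bigr)=\ell_\gamma+\tfrac12B(\gamma,\gamma)=D_\gamma\Phi ,
\]
and $\psi=\Phi-\frac12|\Psi|^2$ is $\Gamma$-invariant.
\end{proof}

\section{The classification. Proof of Theorems~\ref{thm:main} and~\ref{thm:periodic}}
\label{s:proof}

We treat separately the three possibilities for the number of focal submanifolds.

\subsection{No focal submanifold}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(i)]
We apply \eqref{eq:quadratic} to $\Phi_0$ along an integral curve of $\nabla\rho$, and get $f_0(t)\le C(1+t^2)$. On the other hand, for $t\ge2$ the Cauchy--Schwarz inequality gives
\[
f_0(t)\ \ge\ \int_0^1J\cdot\int_{t/2}^t\frac1J\ \ge\ \frac{t^2}{4}\int_0^1J\cdot\Bigl(\int_{t/2}^tJ\Bigr)^{-1}.
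\]
Hence $\int_{t/2}^tJ\ge c$ for all $t\ge 2$, so $\int_0^\infty J=\infty$. In the same way $\int_{-\infty}^0J=\infty$. Thus $K(\tau)=\int_0^\tau J$ takes all real values.

Let $u=\int_0^\rho J(t)^{-1}dt$, which is harmonic by \eqref{eq:radial}. From \eqref{eq:f} we see that
\[
\Phi_\tau=\Phi_0-K(\tau)\,u+\mathrm{const}.
\]
Let $B_\tau$ be the form that Lemma~\ref{lem:B} associates with $\Phi_\tau$. Taking any $\tau\ne0$, we find that $B_u(\gamma,\eta)=D_\eta D_\gamma u$ is constant, symmetric and additive in each variable. For all $\tau$ and $\gamma$,
\[
0\le B_\tau(\gamma,\gamma)=B_0(\gamma,\gamma)-K(\tau)B_u(\gamma,\gamma).
\]
Since $K$ is onto, $B_u(\gamma,\gamma)=0$ for all $\gamma$, and so $B_u=0$. Then each $D_\gamma u$ is harmonic and $\Gamma$-invariant, hence constant. It follows that $\nabla\rho=\nabla u/|\nabla u|$ is $\Gamma$-invariant, which is the claim.
\end{proof}

\subsection{One focal submanifold}

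\begin{proof}[Proof of Theorem~\ref{thm:periodic}(ii)]
We write $\Phi=\Phi_0$ as in \eqref{eq:structure} and set $\Lambda=\lambda(\Gamma)\subset\R^k$. Note that $\Phi$ is unbounded and that $f_0'>0$ on $(0,\infty)$.

\textit{Step 1.} We show that $k\ge2$. Fix a positive $R>\max\psi$. The set $\{\Phi>R\}$ has the form $\{\rho>t\}$. It is therefore diffeomorphic to $M\setminus P_0$, which is connected because $P_0$ has codimension at least two. The map $\Psi$ does not vanish on this set. If $k=1$, then by equivariance $\Psi$ takes values of both signs there, a contradiction.

\textit{Step 2.} Let $\sigma=\sqrt{2\Phi}=\sqrt{|\Psi|^2+2\psi}$. On $M\setminus P_0$ this is a function of $\rho$ with positive derivative. Hence
\[
|\nabla\sigma|^2=\beta(\sigma)
\]
for a smooth positive function $\beta$ on $(0,\infty)$.

The tensors $d\Psi$, $\nabla d\Psi$, $\nabla\psi$ and $\nabla^2\psi$ are $\Gamma$-invariant, hence bounded. So $\nabla\sigma$ and $\nabla^2\sigma$ are bounded on $\{\sigma\ge1\}$, and there
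\[
|\beta'(\sigma)|\sqrt{\beta(\sigma)}=\bigl|\nabla|\nabla\sigma|^2\bigr|\le C .
\]
Thus $\beta^{3/2}$ is Lipschitz, and $\beta$ is uniformly continuous on $[1,\infty)$.

Fix $x\in M$, and let $d\Psi_x^*:\R^k\to T_xM$ be the adjoint of $d\Psi_x$. We compute $|\nabla\sigma|^2$ at the point $\gamma x$. Writing $y=\Psi(x)+\lambda(\gamma)$, we find for large $|y|$
\[
\beta\Bigl(\sqrt{|y|^2+2\psi(x)}\Bigr)=\frac{|d\Psi_x^*\,y+\nabla\psi(x)|^2}{|y|^2+2\psi(x)} .
\]
By uniform continuity,
\begin{equation}\label{eq:limit}
\beta(|y|)-\bigl|d\Psi_x^*(y/|y|)\bigr|^2\longrightarrow0\qquad\text{as }y\to\infty\text{ in }\Psi(x)+\Lambda .
\end{equation}

\textit{Step 3.} Let $\omega\in\R^k$ be a unit vector orthogonal to some nonzero $\mu\in\Lambda$. We claim that for large $R$ there are points $y(R)\in\Psi(x)+\Lambda$ with
\begin{equation}\label{eq:points}
|y(R)|-R\to0,\qquad y(R)/|y(R)|\to\omega\qquad\text{as }R\to\infty .
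\end{equation}
Let $d_0$ be such that every point of $\R^k$ is within distance $d_0$ of $\Psi(x)+\Lambda$. Choose $y_0$ in this set with $|y_0-(R-d_0)\omega|\le d_0$. Then $R-2d_0\le|y_0|\le R$ and $|\la y_0,\mu\ra|\le d_0|\mu|$. The points $y_j=y_0+j\mu$ satisfy
\[
|y_j|^2=|y_0|^2+2j\la y_0,\mu\ra+j^2|\mu|^2 .
\]
So the least $j\ge0$ with $|y_j|\ge R$ is $O(\sqrt R)$, and for this $j$ we have $|y_j|^2=R^2+O(\sqrt R)$. The point $y(R)=y_j$ satisfies \eqref{eq:points}.

\textit{Step 4.} By \eqref{eq:limit}, \eqref{eq:points} and uniform continuity, the limit $\beta_\infty=\lim_{R\to\infty}\beta(R)$ exists, and
\[
|d\Psi_x^*\,\omega|^2=\beta_\infty .
\]
The directions of the elements of $\Lambda$ are dense in the unit sphere, and $k\ge2$. Hence the vectors $\omega$ allowed in Step~3 are dense as well. Since $x$ was arbitrary, $d\Psi\,d\Psi^*=\beta_\infty\mathrm{Id}$ on all of $M$.

As $\Psi$ is harmonic, \eqref{eq:structure} now gives $1=\Delta\Phi=k\beta_\infty+\Delta\psi$. By Remark~\ref{rem:invariant}, $\psi$ is constant and $\beta_\infty=1/k$. So $\Pi=\sqrt k\,\Psi$ is a Riemannian submersion. Its fibres are minimal because it is harmonic, and it is onto because $M$ is complete. Since $\min\Phi=0$, we get $\psi=0$ and $|\Pi|=\sqrt{2kf_0(\rho)}$. Thus $|\Pi|$ is an increasing function of $\rho$, it vanishes on $P_0$, and it has unit gradient elsewhere. We conclude that $|\Pi|=\rho$.
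\end{proof}

\subsection{Two focal submanifolds}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(iii)]
Suppose that $I=[a,b]$, and let $m_a+1\ge2$ and $m_b+1\ge2$ be the codimensions of $P_a$ and $P_b$. The vector field $(\rho-a)\nabla\rho$ extends continuously by zero to $P_a$. The maps
\[
x\mapsto\exp_x\bigl(-\theta\,(\rho-a)\nabla\rho\bigr),\qquad \theta\in[0,1],
\]
form a deformation retraction of $M\setminus P_b$ onto $P_a$. We use cohomology with coefficients in $\Z_2$. Since $M$ is contractible, the Thom isomorphism gives
\[
\widetilde H^{j+m_b}(P_a)\cong H^{j+m_b+1}(M,M\setminus P_b)\cong H^{j}(P_b),\qquad j\ge0 .
\]
Let $j_a$ and $j_b$ be the top degrees in which the nonempty manifolds $P_a$ and $P_b$ have nonzero cohomology. We have shown that $j_a\ge j_b+m_b>j_b$. Exchanging the roles of $a$ and $b$ gives $j_b>j_a$, a contradiction.
\end{proof}

\subsection{Nilpotent Lie groups}

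\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' part was proved after \eqref{eq:pullback}. For the converse, note that $G$ is complete, real analytic, diffeomorphic to $\R^n$ and of bounded curvature. By Proposition~\ref{prop:global}, the image of a complete isoparametric hypersurface is a regular level set of an isoparametric distance function $\rho:G\to I$. We apply Theorem~\ref{thm:periodic} with $\Gamma=G$ acting by left translations. By (iii) we may assume that $I=\R$ or $I=[0,\infty)$.

If $I=\R$, then by (i) the function $\rho-\rho(e)$ is a continuous homomorphism $G\to\R$. So it equals $\la\pi(\cdot),v\ra$ for some $v\in\E$, and $|v|=1$ by \eqref{eq:pullback}. The level sets are vertical hyperplanes.

If $I=[0,\infty)$, then by (ii) we have $\rho=|\Pi|$, where $\Pi-\Pi(e)$ is a continuous homomorphism $G\to\R^k$. So $\Pi=Q\circ\pi+\Pi(e)$ for a linear map $Q:\E\to\R^k$. Since $\Pi$ and $\pi$ are Riemannian submersions, so is $Q$. Hence $Q$ is the orthogonal projection onto $V=(\ker Q)^\perp$ followed by an isometry $V\to\R^k$. The regular level sets are vertical cylinders.
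\end{proof}

\section{A local classification. Proof of Theorem~\ref{thm:local}}
\label{s:local}

Let $\dim[G,G]=1$, and let $Z$ be a unit vector spanning the Lie algebra of $[G,G]$. It is central, because $G$ is nilpotent. Define the nonzero skew-symmetric endomorphism $S$ of $Z^\perp$ by $[v,w]=\la Sv,w\ra Z$.

We identify tangent vectors with elements of the Lie algebra by left translation. The velocity of a geodesic is then $v(t)+\zeta Z$, where $v(t)\perp Z$, the number $\zeta$ is constant, and $\dot v=\zeta Sv$. A variation of the curve with variation field $x+zZ$, where $x\perp Z$, changes the velocity by $\dot x+(\dot z+\la Sv,x\ra)Z$. So the Jacobi fields are the solutions of
\begin{equation}\label{eq:jacobiH}
\ddot x=\zeta S\dot x+\kappa Sv,\qquad \dot z+\la Sv,x\ra=\kappa,\qquad \kappa\in\R .
\end{equation}

\begin{lemma}\label{lem:heis}
If $\zeta=0$, the velocity and all Jacobi fields are polynomial in $t$. If $\zeta\neq0$, there are $T>0$ and a nonzero Jacobi field that vanishes at all $t\in T\Z$.
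\end{lemma}

\begin{proof}
If $\zeta=0$ then $v$ is constant, and the first claim follows from \eqref{eq:jacobiH}.

Let $\zeta\ne0$. Choose an $S$-invariant plane on which $S^2=-\theta^2\,\mathrm{Id}$ with $\theta>0$, and a vector $w\ne0$ in this plane orthogonal to $v(0)$. Set
\[
x(t)=\int_0^te^{\zeta t'S}w\,dt',\qquad z(t)=-\frac1\zeta\la v(t),x(t)\ra .
\]
We have $\la v,\dot x\ra=\la v(0),w\ra=0$, so these functions solve \eqref{eq:jacobiH} with $\kappa=0$. They vanish at all multiples of $T=2\pi/(|\zeta|\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\Sigma$ be isoparametric. We claim that $\la\nu,Z\ra=0$ on $\Sigma$. Suppose that this fails at a point $p$. By Lemmas~\ref{lem:heis} and~\ref{lem:focal}, $J$ has infinitely many zeros. Since $J(0)=1$, it is not a polynomial.

Let $a$ be a zero of $J$, of order $m\ge 1$. Let $P$ and $L$ be as in Remark~\ref{rem:focal}, for a neighborhood $U$ of $p$. Denote by $S^m$ the unit normal sphere of $P$ at $F_a(p)$, and by $\exp^\perp$ the normal exponential map of $P$. For $\xi\in S^m$ we set
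\[
J_P(t,\xi)=t^m\det\bigl(d\exp^\perp\bigr)_{t\xi}=t^m+O(t^{m+1}).
\]
This is the determinant formed by the velocity of the geodesic $t\mapsto\exp(t\xi)$ and a basis of the normal $P$-Jacobi fields along it. The initial data of these fields involve only the tangent space and the second fundamental form of $P$ at the single point $F_a(p)$. Hence $J_P$ is analytic on $\R\times S^m$.

If $\xi=L(q)$ with $q\in U$, these Jacobi fields span the same space as the columns of $d_qF_{a+t}$. Therefore
\begin{equation}\label{eq:JP}
J_P(t,\xi)=\frac{m!}{J^{(m)}(a)}\,J(a+t),\qquad t\in\R .
\end{equation}
Such vectors $\xi$ fill a nonempty open subset of $S^m$. As $S^m$ is connected, \eqref{eq:JP} holds for all $\xi\in S^m$. Since $m\geq 1$, we can choose $\xi$ orthogonal to $Z$. For this $\xi$ the left hand side of \eqref{eq:JP} is a polynomial, by Lemma~\ref{lem:heis}. This contradiction proves the claim.

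The $Z$-component of the velocity is constant along geodesics. So the local signed distance $\rho$ from $\Sigma$ satisfies $Z\rho=0$, and locally $\rho=u\circ\pi$. By \eqref{eq:pullback}, the level sets of $u$ are isoparametric in $\E$. By Segre's theorem \eqref{eq:segre}, a neighborhood of each point of $\Sigma$ is mapped into one of the hypersurfaces \eqref{eq:models}. Two of these that share an open subset coincide. Since $\Sigma$ is connected, the proof is complete.
\end{proof}

\section{Homogeneous hypersurfaces and other applications}
\label{s:applications}

\subsection{Homogeneous hypersurfaces}
A hypersurface is homogeneous if it is an orbit of a Lie group of isometries. Such a hypersurface is complete and isoparametric. By a theorem of Wolf and Wilson \cite{Wol63,Wil82}, the isometry group of $G$ is $G\rtimes K$, where $K$ is the group of isometric automorphisms. The group $K$ acts orthogonally on $\E$. We denote by $K_V$ the stabilizer of a subspace $V\subset\E$.

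\begin{corollary}\label{cor:homogeneous}
The homogeneous hypersurfaces of $G$ are the vertical hyperplanes, and the vertical cylinders \eqref{eq:models} for which $K_V$ is transitive on the unit sphere of $V$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we only need to examine the hypersurfaces \eqref{eq:models}. Vertical hyperplanes are cosets of normal subgroups, hence homogeneous. For a cylinder we may assume that $y=0$, after a left translation. An isometry preserving the cylinder induces an isometry of $\E$ that preserves the axis $V^\perp$. So it belongs to $\pi^{-1}(V^\perp)\rtimes K_V$. This group preserves the cylinder, and it is transitive on it exactly when $K_V$ is transitive on the unit sphere of $V$.
\end{proof}

For example, let $G$ be the Heisenberg group of dimension $2l+1\ge 5$ with its standard metric. Then $\E=\C^l$, and $K$ consists of the unitary and anti-unitary maps. If $V=\C\oplus\R\subset\C^2\subset\C^l$, the group $K_V$ preserves the proper subspace $V\cap iV$ of $V$. The corresponding cylinders are isoparametric and not homogeneous.

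\subsection{Domains with constant heat flow}
A bounded smooth domain $\Omega$ has the \emph{constant flow property} if the solution of the Dirichlet heat equation with initial datum $1$ has, at each time, constant normal derivative on $\partial\Omega$. Savo \cite{Sav16} proved that in an analytic manifold the interior parallel hypersurfaces close to $\partial\Omega$ then have constant mean curvature. The components of $\partial\Omega$ are thus compact isoparametric hypersurfaces, and Theorem~\ref{thm:main} gives the following.

\begin{corollary}
A non-abelian simply connected nilpotent Lie group, with any left-invariant metric, contains no bounded smooth domain with the constant flow property.
\end{corollary}

\subsection{Manifolds that are harmonic at one point}
Ranjan and Shah \cite{RS02} proved that simply connected noncompact harmonic manifolds of polynomial volume growth are flat. For nilperiodic manifolds, harmonicity about a single point is enough.

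\begin{corollary}
Let $M$ be a nilperiodic manifold of dimension $n\ge2$. Suppose that, for one point $o$, the map $\exp_o$ is a diffeomorphism and every geodesic sphere centered at $o$ has constant mean curvature. Then $M$ is isometric to $\R^n$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:periodic}(ii) to $\rho=d(o,\cdot)$. The fibre $\Pi^{-1}(0)$ is a point, so $k=n$. Then $\Pi$ is a local isometry from a complete connected manifold to $\R^n$, hence an isometry.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:global}}
\label{a:global}

We use the notation of Section~\ref{s:parallel}. Let $(a,b)$ be the largest interval containing $0$ on which $J>0$, and let $I$ be its closure in $\R$. We describe the construction at $a$, when $a$ is finite. The construction at $b$ is obtained by reversing $\nu$.

\textit{Step 1: uniform estimates.} The trace of the Riccati equation gives
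\[
|A|^2=-(\log J)''(0)-\Ric(\nu,\nu),
\]
so $A$ is bounded on $\Sigma$. By \eqref{eq:jacobi} and Gronwall's lemma, for $t$ in a compact interval,
\begin{equation}\label{eq:gronwall}
c|w|\le|Y(t)w|+|Y'(t)w|\le C|w|,\qquad w\in T_p\Sigma,
\end{equation}
uniformly in $p$. Since $\det Y=J(t)$, the inverse $Y^{-1}$ is uniformly bounded for $t$ in any compact interval $[t_1,t_2]\subset(a,b)$. Hence $[t_1,t_2]\times\Sigma$ is complete for the metric pulled back by $F$.

Let $m$ be the order of $J$ at $a$, and let $\mu_1\le\dots\le\mu_{n-1}$ be the singular values of $Y(t)$. For $t\in[a,0]$ they are all bounded, and $\mu_m\le C(t-a)$ by Lemma~\ref{lem:focal} and \eqref{eq:gronwall}. Their product is $J(t)\ge c(t-a)^m$. It follows that $\mu_1\ge c(t-a)$, and that $\mu_{m+1}\ge c$ if $m<n-1$. Since $|Y(t)w-Y(a)w|\le C(t-a)|w|$, we conclude that
\begin{align}
|Y(a)w|&\le C|Y(t)w| &&\text{for all }w\text{ and }t\in[a,0],\label{eq:est1}\\
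|Y(a)w|&\ge c|w| &&\text{for }w\perp\ker Y(a).\label{eq:est2}
\end{align}

\textit{Step 2: germs of distance functions.} For $t\in(a,b)$ the map $F$ is a local diffeomorphism at $(t,p)$. Let $[t,p]$ be the germ at $F(t,p)$ of the first component $\rho$ of its local inverse. It satisfies $|\nabla\rho|=1$ and $\Delta\rho=(J'/J)(\rho)$. It is analytic, because $J$ is analytic and $\int_0^\rho J(t')^{-1}dt'$ is harmonic.

Now let $x=F_a(p)$, and let $\mathcal F$ be the component of $F_a^{-1}(x)$ containing $p$. It is a closed submanifold of $\Sigma$ of dimension $m$. By Remark~\ref{rem:focal}, each $q\in\mathcal F$ determines the germ at $x$ of a submanifold $P$ of codimension $m+1$. This germ is locally constant in $q$, hence independent of $q$. We let $[a,p]$ be the germ at $x$ of $a+d(\cdot,P)$.

The map $L$ is a local diffeomorphism from $\mathcal F$ to the unit normal sphere $S^m$ of $P$ at $x$. By \eqref{eq:gronwall}, it pulls the round metric back to a complete metric on $\mathcal F$. So it is a covering, and it is onto because $m\ge1$. Near each point of $\mathcal F$, the map $L$ is a local diffeomorphism from $\Sigma$ to the unit normal bundle of $P$. Finitely many of the images cover $S^m$, and so they cover all unit normal vectors of $P$ based near $x$. We deduce the following two facts.
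\begin{itemize}
\item[(a)] At every point near $x$, the germ of $a+d(\cdot,P)$ equals $[t,q]$ for some $(t,q)\in I\times\Sigma$.
\item[(b)] For $(t,q)\in I\times\Sigma$ near $(a,p)$, the germ $[t,q]$ is that of $a+d(\cdot,P)$ at $F(t,q)$.
\end{itemize}

\textit{Step 3: the space of germs.} Let $\widehat M=\{[t,p]:(t,p)\in I\times\Sigma\}$. By (a), it is an open subset of the \'etale space of germs of continuous functions on $M$. So the natural projection $\widehat M\to M$ is a local homeomorphism. By (b), the map $\widehat F(t,p)=[t,p]$ is continuous, so $\widehat M$ is connected.

The space $\widehat M$ is Hausdorff. Indeed, represent two of its elements over the same point by functions on a small ball. Each function is continuous, and analytic outside a closed submanifold of codimension at least two, possibly empty. The complement of the two submanifolds is connected and dense in the ball. So if the two functions agree on an open set, they agree on the whole ball.

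We give $\widehat M$ the metric pulled back from $M$. The function $\hat\rho([t,p])=t$ is well defined, being the value of the germ, and it is $1$-Lipschitz.

\textit{Step 4: completeness.} Let $\chi:[0,1)\to\widehat M$ be a smooth curve of finite length. We show that it converges. The function $\hat\rho\circ\chi$ has a limit $t_*\in I$.

Suppose first that $t_*\in(a,b)$. A final part of $\chi$ lies in $\hat\rho^{-1}([t_1,t_2])$, for some $[t_1,t_2]\subset(a,b)$. The map $\widehat F$ is a local isometry on $(a,b)\times\Sigma$, and $[t_1,t_2]\times\Sigma$ is complete by Step~1. So this part of $\chi$ lifts to a curve of finite length, which converges. Hence $\chi$ converges.

Suppose now that $t_*=a$. We may assume that $\hat\rho\circ\chi\le0$. Let $\widehat P=\hat\rho^{-1}(a)$, and define
\[
\Theta:\{\hat\rho\le0\}\to\widehat P,\qquad \Theta([t,p])=[a,p].
\]
This map is well defined, since it sends a point to the end of the integral curve of $-\nabla\hat\rho$ through it. It is smooth, since $\widehat F$ is a local diffeomorphism away from $\widehat P$, while near $\widehat P$ the map $\Theta$ is the nearest point projection. Its differential is bounded by \eqref{eq:est1}. Hence $\Theta\circ\chi$ has finite length.

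We lift $\Theta\circ\chi$ through the surjective submersion $\widehat F(a,\cdot):\Sigma\to\widehat P$, orthogonally to the fibres. By \eqref{eq:est2} and the completeness of $\Sigma$, the lift exists on the whole interval and converges. So $\Theta\circ\chi$ converges. Since $d(\chi,\Theta\circ\chi)\le\hat\rho\circ\chi-a\to0$, the curve $\chi$ converges too. The case $t_*=b$ is symmetric.

\textit{Step 5: conclusion.} The projection $\widehat M\to M$ is a local isometry from a complete connected manifold, hence a covering. Since $M$ is simply connected, it is an isometry. Thus $\hat\rho$ defines a function $\rho:M\to I$ whose germs are exactly the $[t,p]$. By Step~2 it is an isoparametric distance function. Finally $\rho^{-1}(0)=F_0(\Sigma)$, which is the image of $\Sigma$. \qed

\end{document}
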